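\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{hyperref}
\setlist{itemsep=1pt,topsep=3pt}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\DP}{\textsc{Disjoint Paths}}
\newcommand{\dep}{\mathsf{depth}_2}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\hG}{\widehat{G}}

\title{Disjoint Paths with Many Terminals:\\ The Structural Boundary of Tractability}
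\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The \DP{} problem is \NP-complete when the number of terminal pairs is part of the input. Three classical restrictions make it tractable: a bounded number of terminals (Robertson and Seymour), bounded treewidth (Scheffler), and a planar embedding in which few faces cover the terminals (Schrijver). Each of them is closed under red-minors, the terminals being the red vertices.

We classify all restrictions of this kind. On a red-minor-closed class of annotated graphs, \DP{} with arbitrarily many pairs is solvable in polynomial time if the class has bounded $\dep$, and it is \NP-complete otherwise. Thilikos and Wiederrecht introduced $\dep$ as the limit of the Irrelevant Vertex Technique for spanning problems. Our result shows that it is also the limit of polynomial time for the classical routing problem, unless $\textsf{P}=\NP$. In particular, and in contrast to the recent dichotomy for \textsc{Terminal Cyclability}, bounded bidimensionality does not suffice.

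The algorithm does not reduce the treewidth. We prove that some solution can be cut apart along long curves, each of which is described, together with the paths crossing it, by $O(\log n)$ bits.
\end{abstract}

\section{Introduction}\label{sec:intro}

Routing problems tend to become easy for one of two reasons: the graph is simple, or the terminals are placed in a simple way. The \DP{} problem displays both. An instance is a graph $G$ with a set $\Tcal=\{(s_1,t_1),\dots,(s_k,t_k)\}$ of pairs formed from $2k$ distinct \emph{terminals}. A \emph{solution} is a family of vertex-disjoint paths linking the pairs. \textsl{Throughout this paper, $k$ is part of the input.} The problem is then \NP-complete \cite{Karp}, even on planar graphs \cite{Lynch}. It is solvable in polynomial time if $k$ is bounded \cite{GM13}, if $G$ has bounded treewidth \cite{Scheffler}, or if $G$ is plane and a bounded number of faces cover the terminals \cite{Sch91}.

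When only the graph is restricted, these facts and the Grid Theorem \cite{GM5} classify all minor-closed classes. But that classification misses two of the three algorithms, since they depend on where the terminals are. To include them one works with \emph{annotated graphs} $(G,R)$, where $R\subseteq V(G)$ is a set of \emph{red} vertices. We call $(H,R_H)$ a \emph{red-minor} of $(G,R)$ if $H$ has a minor model in $G$ in which the branch set of each vertex of $R_H$ meets $R$. For a class $\Acal$ of annotated graphs, let $\textsc{DP}(\Acal)$ be \DP{} restricted to the instances which belong to $\Acal$ once their terminals are coloured red. Each of the three tractable cases is of this form with $\Acal$ closed under red-minors. We are led to the following question, which Gorsky, Protopapas, and Wiederrecht \cite[Question 1.3]{GPW} pose for all problems that are tractable when few faces cover the terminals.
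\begin{equation}\label{question}
\begin{minipage}{12.5cm}
\textsl{For which red-minor-closed classes $\Acal$ is $\textup{\textsc{DP}}(\Acal)$ solvable in polynomial time?}
\end{minipage}
\end{equation}

The obvious candidate is bounded \emph{bidimensionality}, that is, the exclusion of a grid all of whose vertices are red \cite{PTW,GPW}. Planar hardness makes this condition necessary. For \textsc{Terminal Cyclability}, which asks for a cycle through all red vertices, Bentert, Cavallaro, and Wiederrecht \cite{BCW} recently proved that it is also sufficient. For \DP{} the boundary lies much lower.

\paragraph{The dichotomy.}
The \emph{$2$-outer-annotated $(m\times m)$-grid} is the $(m\times m)$-grid whose first two columns are red. The parameter $\dep(G,R)$ of Thilikos and Wiederrecht \cite{TW} is the largest $m$ for which this grid is a red-minor of $(G,R)$. Our main result answers \eqref{question}.

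\begin{theorem}\label{thm:main}
Let $\Acal$ be a red-minor-closed class of annotated graphs. If $\dep$ is bounded on $\Acal$, then $\textsc{DP}(\Acal)$ is solvable in polynomial time. Otherwise $\textsc{DP}(\Acal)$ is \NP-complete.
\end{theorem}

In \cite{TW} it is shown that bounded $\dep$ characterises the classes on which irrelevant vertices reduce \textsc{Spanning Disjoint Paths} to bounded treewidth, and it is asked whether the parameter marks a boundary of complexity too. By \cite{BCW} it does not for \textsc{Terminal Cyclability}. By Theorem~\ref{thm:main} it does for \DP{} itself.

\paragraph{The positive side.}
Most of the paper is devoted to the algorithm.

\begin{theorem}\label{thm:algo}
For every $d$ there is a deterministic polynomial-time algorithm that decides \DP{} on all instances whose terminal set $R$ satisfies $\dep(G,R)\le d$.
\end{theorem}

The degree of the polynomial depends on $d$ but not on $k$. The theorem contains the three classical cases, of which we use the first two as subroutines. It also covers instances in which unboundedly many paths have to cross each other inside vortices. No bound on the treewidth can be reached here by deleting vertices: if the columns of a square grid are the paths to be found, all terminals lie on one face and every vertex is needed. Our algorithm is non-uniform in $d$, because we use a theorem of \cite{LRSZ}.

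\paragraph{The negative side.}
A red-minor-closed class of unbounded $\dep$ contains all red-minors of all $2$-outer-annotated grids. So Theorem~\ref{thm:main} follows from Theorem~\ref{thm:algo} and the next result.

\begin{theorem}\label{thm:hard}
Let $\mathcal X$ be the class of red-minors of $2$-outer-annotated grids. Then $\textsc{DP}(\mathcal X)$ is \NP-complete.
\end{theorem}

Members of $\mathcal X$ are plane graphs in which each red vertex is brought to the outer face by deleting at most one other vertex. No embedding of the fully red $(10\times10)$-grid has this property, so $\mathcal X$ has bounded bidimensionality. Since every solution visits its terminals, Theorem~\ref{thm:hard} also holds for \textsc{Spanning Disjoint Paths} with $k$ in the input.

\paragraph{Why $\dep$?}
A terminal in the second layer can be passed on either side by another path. This choice determines where the two paths run near the boundary, and also which of them is on the left. The second piece of information travels with the paths to the far side of the graph. Hence capacity constraints on two opposite sides can be coupled, and two such systems express planar satisfiability. A vortex can tie position to order in the same way. But when $\dep$ is bounded, vortices contain few terminals, and so few paths need to travel far between two vortices. All other paths start on faces, where their order is essentially prescribed.

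\paragraph{Related work.}
We rely on the local structure theorem of \cite{TW}. Cavallaro, Gorsky, Kreutzer, Thilikos, and Wiederrecht \cite{CGKTW} solve \DP{} in time $2^{2^{\mathrm{poly}(b)}\cdot\mathrm{poly}(k)}n^2$ when the terminals have bidimensionality $b$. By Theorem~\ref{thm:hard}, the dependence on $k$ cannot be made polynomial for every constant $b$, unless $\textsf{P}=\NP$. The encoding of linkages by words in a free group, and the enumeration of their homology types, are due to Schrijver \cite{Sch94}. Long separators with short descriptions underlie the Voronoi method of Marx and Pilipczuk \cite{MP}. Dynamic programming over a list of candidate bags goes back to Bouchitt\'e and Todinca \cite{BT}.

\subsection{Proof outline and organisation}

\paragraph{Framed instances.}
In Section~\ref{sec:frames} we reduce to a graph in a bounded surface with boundedly many holes. Each hole holds either a vortex with few terminals or a sequence of small gadgets that contain terminals.

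\paragraph{Short descriptions.}
A solution meets the surface in disjoint arcs. In Section~\ref{sec:arcs} we show how to push such arcs towards a reference position. Wherever an arc is stuck, a curve leads back to a part that was not allowed to move, and this curve can be recomputed from its two ends. Section~\ref{sec:short} shows that the \textsl{names} of the paths crossing these curves can be recomputed too. This is the step that fails for unbounded $\dep$.

\paragraph{The algorithm and the lower bound.}
The curves form a spanning forest, which yields a tree-decomposition whose bags come from a list of polynomial size. Section~\ref{sec:algo} searches for this decomposition and the solution together. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard} and can be read on its own.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}
Graphs may have parallel edges, and $n$ denotes the size of the instance. A \emph{linkage} is a set of disjoint paths, possibly with single-vertex paths among them. Two linkages are \emph{equivalent} if they join the same pairs of ends. A subgraph is \emph{blank} if it has no red vertex. A \emph{root path} in a rooted forest is a path starting at a root. In a tree, $[a,b]$ is the path from $a$ to $b$ and $d(a,b)$ is its length.

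\begin{proposition}[Schrijver \cite{Sch94}]\label{prop:cfp}
Given a digraph and a word $\varphi(e)$ of a free group for each edge $e$, one can find in polynomial time, if they exist, group elements $p(v)$ for the vertices such that $p(u)^{-1}\varphi(e)p(v)$ has reduced length at most $1$ for every edge $e=(u,v)$.
\end{proposition}

A graph is \emph{$(s,q)$-unbreakable} if it has no separation $(X,Y)$ of order at most $q$ with $|X\setminus Y|>s$ and $|Y\setminus X|>s$.

\begin{proposition}[Lokshtanov, Ramanujan, Saurabh, and Zehavi \cite{LRSZ}]\label{prop:lrsz}
Let $\psi$ be a \textsf{CMSO} property of graphs with a marked vertex set, where quantification over edge sets is allowed. For every $q$ there is $s$ such that, if $\psi$ is decidable in polynomial time on $(s,q)$-unbreakable graphs, then it is decidable in polynomial time on all graphs.
\end{proposition}

\subsection{Tools from graph minor theory}

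\begin{proposition}[Robertson and Seymour \cite{GM13,GM22}]\label{prop:irr}
For every $p$ there is $h(p)\ge2$ with the following properties.
\begin{enumerate}[(a)]
\item If $\tw(H)>h(p)$ and $Z\subseteq V(H)$ with $|Z|\le p$, then one can find in polynomial time a vertex $v\notin Z$ such that every linkage with ends in $Z$ is equivalent to one avoiding $v$.
\item Let $\Gamma$ be a plane graph and $H$ a graph meeting $\Gamma$ only in vertices of its outer face. Suppose that every curve from $v\in V(\Gamma)$ to the outer face which meets $\Gamma$ only in vertices meets at least $h(p)$ vertices. Then every linkage in $\Gamma\cup H$ with at most $p$ ends, all in $H$, is equivalent to one avoiding $v$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Robertson and Seymour \cite{GM6}]\label{prop:disc}
Let $\Gamma$ be drawn in a disc, meeting the boundary only in vertices of degree one. Let $M$ be a non-crossing set of disjoint pairs of these vertices. Suppose that every simple curve which joins two boundary points outside $\Gamma$, and meets $\Gamma$ only in vertices, meets at least as many vertices as there are pairs of $M$ separated by its ends. Then $M$ is realised by a linkage in $\Gamma$.
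\end{proposition}

\paragraph{Societies and renditions.}
A \emph{society} $(H,\Omega)$ is a graph with a cyclically ordered set $\Omega$ of vertices. Its \emph{depth} is the largest size of a linkage between two disjoint segments of $\Omega$. A \emph{cross} consists of two disjoint paths that meet $\Omega$ exactly in their ends, which alternate in $\Omega$.

A \emph{rendition} of a graph in a surface writes it as a union of edge-disjoint subgraphs and assigns a closed disc to each of them. Some vertices, the \emph{nodes}, are drawn as points on the boundaries of the discs, and the discs meet only in nodes. Each subgraph contains the nodes on its disc and shares no other vertex with the other subgraphs. A subgraph with at most three nodes is a \emph{cell}. The others are \emph{vortices}, and we view them as societies.

\begin{proposition}[Robertson and Seymour \cite{GM9}, see also \cite{KTW}]\label{prop:soc}
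Let $(H,\Omega)$ be a society with $\Omega=(v_1,\dots,v_m)$.
\begin{enumerate}[(a)]
\item If it has no cross, then it has a vortex-free rendition in a disc with $\Omega$ on the boundary in the given order.
\item If it has depth at most $a$, then $H$ has a path-decomposition $B_1,\dots,B_m$ with $v_j\in B_j$ and $|B_j\cap B_{j+1}|\le a$ for all $j$.
\end{enumerate}
Both objects can be found in polynomial time.
\end{proposition}

\subsection{The structure of annotated graphs of small \texorpdfstring{$\dep$}{depth 2}}

Containment of a fixed minor or red-minor is \textsf{CMSO}-definable and can be tested in polynomial time \cite{GM13,PTW}.

\begin{proposition}[Protopapas, Thilikos, and Wiederrecht \cite{PTW}]\label{prop:clique}
Let $(G,R)$ have a $K_t$-minor model with $t\ge\lfloor 3u/2\rfloor+u$. Then either the fully red $K_u$ is a red-minor of $(G,R)$, or there is a set $Z$ of fewer than $u$ vertices such that the branch sets avoiding $Z$ lie in a blank component of $G-Z$.
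\end{proposition}

Let $S$ be a linearly ordered vertex set. A \emph{candle} on $S$ consists of a path with ends $x_1,x_2\in S$ and a disjoint path from a red vertex to some $y\in S$ with $x_1<y<x_2$.

\begin{proposition}[Thilikos and Wiederrecht {\cite[Theorems 3.1 and 3.2]{TW}}]\label{prop:structure}
For all $d,t$ there is $a$ such that for every $w$ there is $m$ with the following property. Given a $K_t$-minor-free annotated graph $(G,R)$ with $\dep(G,R)\le d$ and $\tw(G)\ge m$, one can find in polynomial time a set $A$ of at most $a$ vertices and a rendition of $G-A$ such that:
\begin{enumerate}[i)]
\item the surface has Euler genus at most $a$, there are at most $a$ vortices, each of depth at most $a$, and there are at least $w$ nodes;
\item every red vertex of $G-A$ lies in a vortex and is not a node;
\item the nodes of each vortex are partitioned into at most $a$ segments, no two of which are joined by a path in the vortex;
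\item for each such segment $S$, the union $G_S$ of the components of the vortex that meet $S$ is either blank ($S$ is \emph{deep}), or has neither a cross nor a candle on $S$ ($S$ is \emph{facial}).
\end{enumerate}
\end{proposition}

This is the third outcome of \cite[Theorem 3.1]{TW}, since the other two contain a $K_t$-minor. The $w$ nodes come from the flat wall in that outcome, whose order does not influence the other bounds. Items iii) and iv) spell out that the rendition is \emph{shallow}.\footnote{The line of the definition in \cite{TW} that corresponds to iii) breaks off. We state the property established by the segment isolators in its proof.}

\section{From small \texorpdfstring{$\dep$}{depth 2} to framed instances}\label{sec:frames}

In this section we bring an instance into the following normal form.

\begin{definition}\label{def:frame}
A \emph{$c$-frame} for $(G,\Tcal)$ writes $G$ as an edge-disjoint union of a graph $G_0$ and further graphs, the \emph{attachments}. It also provides a connected graph $\hG\supseteq G_0$, cellularly embedded in a closed surface of Euler genus at most $c$. We require the following.
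\begin{enumerate}[label=\textbf{F\arabic*}]
\item Attachments meet each other only in $G_0$, and $G_0$ has no terminal. The vertices of an attachment in $G_0$ are its \emph{ports}.
\item $\hG$ arises from $G_0$ by adding between $3$ and $c$ vertices, the \emph{hubs}. Each attachment belongs to one hub and contributes one edge, a \emph{stub}, from that hub to each of its ports. Each hub is either \emph{deep} or \emph{facial}.
\item A deep hub has a single attachment, its \emph{vortex}. The vortex has at most $c$ terminals. It has a path-decomposition with bags $B_1,\dots,B_m$ of size at most $c$, where $B_j$ contains the port of the $j$th stub around the hub.
\item The attachments of a facial hub are \emph{pockets}. A pocket has at most $c$ vertices and one or two stubs, which are consecutive around the hub. A terminal in a pocket is \emph{outgoing} if its partner lies outside the pocket. Each pocket has at most one outgoing terminal or is a \emph{switch}: a $K_{2,2}$ between two outgoing terminals and two ports. No two switches contain terminals of the same two pairs.
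\item If there is a solution, then there is a \emph{tidy} one. This means that pairs inside a pocket are linked inside it, and that the other solution edges in the pocket form initial subpaths of the paths starting at its outgoing terminals.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:framed}
For every $c$, \DP{} is decidable in polynomial time on instances given with a $c$-frame.
\end{theorem}

We prove this in Sections~\ref{sec:arcs} to~\ref{sec:algo}. Here we deduce Theorem~\ref{thm:algo} from it.

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
\textbf{Step 1: Cliques.} This step follows \cite[Section 4.1]{TW}. Let $u=(d+1)^2$. Suppose there are a set $Z$ with $|Z|<u$ and a blank component $C$ of $G-Z$ such that $G[V(C)\cup Z]$ has treewidth more than $h(u)$. Every solution meets this subgraph in a linkage with ends in $Z$, so we may delete the vertex provided by Proposition~\ref{prop:irr}(a). We repeat this exhaustively, which does not increase $\dep$. A fully red $K_u$ would give $\dep>d$. So by Proposition~\ref{prop:clique}, the remaining graph has no $K_t$-minor for $t=3u+h(u)+1$.

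\smallskip\noindent
\textbf{Step 2: Unbreakability.} Take $a$ from Proposition~\ref{prop:structure} and put $q=3a+3$. Encode the instance as a graph $G^*$ by adding, for each pair, a marked vertex adjacent to its two terminals. A solution exists exactly when some edge set of $G$ connects each pair and connects no terminals of different pairs. Hence the property ``$G^*$ encodes a solvable, $K_t$-minor-free instance with $\dep\le d$'' is \textsf{CMSO}-definable. By Proposition~\ref{prop:lrsz} it suffices to decide it when $G^*$ is $(s,2q)$-unbreakable, for some constant $s$.

All parts of the property except solvability can be tested directly, so assume they hold. Put $w=s+q+1$ and take $m$ from Proposition~\ref{prop:structure}. If $\tw(G)<m$ we use \cite{Scheffler}. Otherwise we compute $A$ and the rendition.

\smallskip\noindent
\textbf{Step 3: Facial hubs.} Inside the disc of each vortex, give each segment a disc of its own. The deep segments are our new vortices, and we decompose them by Proposition~\ref{prop:soc}(b). For a facial segment $S$ we argue as in \cite[Theorem 3.2]{TW}. Add a hub $z_S$ adjacent to all terminals of $G_S$, and close the order of $S$ into a cyclic order through $z_S$. A cross with an end at $z_S$ would give a candle, so this society has no cross. We paste in the rendition from Proposition~\ref{prop:soc}(a). Each component of an old vortex that meets no segment becomes a cell without nodes.

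\smallskip\noindent
\textbf{Step 4: All pieces are small.} Let $P$ be a cell, or a bag $B_j$ of a vortex. Its \emph{border} is its set of nodes in the first case, and consists of $v_j$ and the vertices shared with neighbouring bags in the second. The border together with $A$ has at most $q$ vertices. It separates the rest of $P$ from the rest of $G$, which contains at least $w-q>s$ nodes.

Suppose that $P$ has more than $s$ vertices outside its border. Then more than $q$ pairs are separated, since otherwise we could add their marked vertices to the separator and contradict the unbreakability of $G^*$. In this case we reject. So all cells and bags have bounded size.

If a terminal is a node, then its edge to $z_S$ lies in a cell. We hand its role to a new pendant neighbour in that cell. Now no terminal is a node, and each terminal of $G-A$ lies in a cell which has a hub as a node or has no node.

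\smallskip\noindent
\textbf{Step 5: Apices.} We guess which solution paths $P$ meet $A$, the order in which they visit $A$, and the ends of the components of $P-A$. There are $n^{O(a)}$ possibilities. Delete $A$ and the pairs of these paths. For each guessed component, attach a pendant vertex to each of its ends and make these two vertices a new pair. The original instance is solvable if and only if one of the new instances is.

We put each pendant vertex into a bag or cell containing its neighbour. A cell that receives one is declared a vortex, after removing its hub if it has one, and each of its bags is the whole cell. There are still boundedly many vortices, each with boundedly many terminals.

\smallskip\noindent
\textbf{Step 6: Cells.} Call the nodes of a cell or vortex other than hubs its ports. Cells and vortices without ports have bounded size; we check them by brute force and discard them.

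A remaining cell without a hub has no terminal, so at most one solution path uses its edges. We replace it by one edge for each two of its nodes that it joins by a path avoiding the third. This preserves solvability, and the edges can be drawn in the disc of the cell.

Now let $J$ be a cell at a hub, with the hub removed. It has at most two ports. We reject if it has more outgoing terminals than ports. Otherwise there are three cases.
\begin{itemize}
\item \emph{Two outgoing terminals.} Their paths occupy both ports. We test which of the two bijections from these terminals to the ports can be realised in $J$ together with the pairs inside $J$. If both can, we replace $J$ by a switch. If one can, we replace $J$ by two pockets, each a single edge. If none can, we reject.
\item \emph{One outgoing terminal.} We keep $J$ as a pocket. The path of this terminal occupies a port, so no other path has edges both inside and outside $J$.
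\item \emph{No outgoing terminal.} If $J$ has disjoint paths for its own pairs and between two ports, we replace it by an edge between the ports.

Otherwise no foreign path can use an edge of $J$. If the pairs of $J$ can be linked in $J$, we keep it as a pocket. Should one of their paths leave $J$ in a solution, it occupies both ports, so all these pairs can be rerouted inside $J$.

In the remaining case one of these paths must leave $J$ and return. We reject unless $J$ has two ports and its pairs can be linked after adding an edge between them. If they can, we replace $J$ by a new pair of pendant vertices, one at each port, forming two pockets.
\end{itemize}
If two switches contain the same two pairs, these pairs are interchangeable. So we may prescribe the bijection in one of the switches and replace it by two single edges. Now \textbf{F4} and \textbf{F5} hold.

\smallskip\noindent
\textbf{Step 7: The embedding.} Put a deep hub into the disc of each vortex, and draw all stubs in the discs of their attachments. Discard hubs without stubs and components of the embedded graph without hubs; if nothing is left, accept. By adding up to three deep hubs with edgeless vortices, we make the graph connected and ensure that it has three hubs. Finally we pass to a cellular embedding that keeps the cyclic orders at the hubs. The genus stays bounded because there were boundedly many components. This is a $c$-frame with $c$ depending only on $d$, and Theorem~\ref{thm:framed} applies.
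\end{proof}

\section{Arcs, certificates, and potentials}\label{sec:arcs}

Until the end of Section~\ref{sec:algo} we fix an instance with a $c$-frame, and all implicit constants depend only on $c$. An object, which may depend on a solution, is \emph{guessable} if a fixed polynomial-time procedure outputs it when given the framed instance and a suitable string of $O(\log n)$ bits. By trying all strings, we can compute a list of polynomial size that contains the object. A tuple of boundedly many guessable objects is guessable.

\subsection{The arcs of a solution}

Let $\Sigma$ be the surface with a small open disc removed around each hub. It has negative Euler characteristic. An \emph{arc} consists of a path of $G_0$ and two distinct stubs at its ends. We view it as a simple curve in $\Sigma$ with ends on the boundary. It is \emph{trivial} if it cuts off a disc, whose contents it \emph{encloses}, and \emph{essential} otherwise. It is \emph{facial} or \emph{deep} if both its hubs are, and \emph{mixed} otherwise.

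The \emph{trace} of a tidy solution consists of its edges in $G_0$ and of those stubs whose port has exactly one solution edge in the corresponding attachment. The trace is a union of disjoint arcs. Its stubs at facial hubs correspond bijectively to the outgoing terminals.

A \emph{strip} is a disc in $\Sigma$ bounded by two arcs of the trace and two boundary segments, its \emph{ends}. An arc in a strip either runs from end to end, or is trivial and encloses part of one end. We use the following standard facts \cite{Epstein}; see also \cite[Section 2.1]{TW}. The essential arcs of a trace fall into $O(1)$ isotopy classes, with ends allowed to slide along the boundary. We call these classes \emph{bundles}. The arcs of a bundle are linearly ordered, and two or more consecutive ones are exactly the end-to-end arcs of a strip. The same holds for a sequence of trivial arcs in which each is the innermost arc enclosing the previous one.

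\paragraph{The radial graph.}
The \emph{radial graph} $\Rcal$ has the vertices of $G_0$ and the faces of $\hG$ as its \emph{elements}. It has one edge for each corner of a face at such a vertex, and it is drawn in $\Sigma$. A \emph{boundary face} is a face incident with a hub. Every component of $\Rcal$ contains one. For a set $W$ of faces and an element $x$, let $\dist(W,x)$ be the least number of vertices of $G_0$ on a path of $\Rcal$ from $W$ to $x$.

\subsection{Certificates}

We replace solutions by objects that can be checked locally. The settings of many switches cannot be described by few bits. So we allow the setting of a switch to be postponed until its two paths reach a vortex.

The \emph{labels} are $0$, the \emph{proper} labels $1,\dots,k$, and one \emph{provisional} label $\langle e\rangle$ for each stub $e$ of a switch. Consider a labelling $\ell$ of $V(G_0)$ and a set $X\subseteq E(\hG)$. A stub in $X$ is \emph{used}, and it carries the label of its port.

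An attachment $J$ is \emph{served} by a labelling of its ports if that labelling extends to $V(J)$ with two properties. First, each terminal $s_i$ or $t_i$ gets label $i$. Second, $J$ has a set of edges, each with equally labelled ends, whose vertices of odd degree are exactly the terminals of $J$ and the ports of its used stubs.

\begin{definition}\label{def:cert}
The pair $(\ell,X)$ is a \emph{certificate} if the following hold.
\begin{enumerate}[label=\textbf{C\arabic*}]
\item Every vertex of $G_0$ has even degree in $X$, and every edge of $X\cap E(G_0)$ has equally labelled ends.
\item Every pocket is either served by $\ell$ and has no used stub with a provisional label, or is a \emph{deferred} switch: each of its stubs $e$ is used and carries $\langle e\rangle$.
\item At each deep hub, the used stubs with provisional labels can be grouped into couples, consecutive in their cyclic order, each carrying the two labels of one switch. The vortex is served after the two ports of each couple are relabelled, in some order, with the two proper labels of that switch.
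\item Deep hubs and facial hubs have the same total number of used stubs with provisional labels.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sound}
If there is a certificate, then there is a solution.
\end{lemma}

\begin{proof}
By \textbf{C1}, each label is carried by an even number of used stubs. So each label of a deferred switch occurs at some deep hub. By \textbf{C4} it occurs there exactly once, and no other provisional label does. Hence each deferred switch has exactly one couple. Replace its provisional labels everywhere by the proper labels chosen for that couple, and replace all other provisional labels by $0$. Now every attachment is served by one common labelling.

Unite $X\cap E(G_0)$ with the edge sets serving the attachments. The vertices of odd degree in this subgraph of $G$ are exactly the terminals, and each component has a single label. So the component of $s_i$ contains $t_i$ and no other terminal.
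\end{proof}

\subsection{Pushing arcs}

Let $\Pi$ be the group of deck transformations of the universal cover of $\Sigma$, and let $\Pi$ act on a tree $T$. We need two cases. In the first, $T$ is finite, the action is trivial, and each edge of $T$ has its own \emph{name}. In the second, $T$ is the Cayley tree of a free group, $\Pi$ acts through a homomorphism $\rho$ to that group, and each edge is named by its generator.

A \emph{potential} is a $\Pi$-equivariant map $f$ from the lifted faces to $V(T)$ such that faces sharing a lifted vertex of $G_0$ get equal or adjacent values. It is stored by its values on one lift of each face. For a name $Q$, let $E_f(Q)$ be the set of edges of $\hG$ whose lifts lie between two faces mapped to the two ends of an edge named $Q$. As $T$ is a tree, $f$ takes at most two values around each lifted vertex. Hence:
\begin{equation}\label{eq:even}
\text{the sets $E_f(Q)$ have even degree at all vertices of $G_0$, and no two share such a vertex.}
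\end{equation}

The next lemma pushes $f$ towards a reference $r$ while a set $S$ of faces stays fixed.

\begin{lemma}\label{lem:push}
Let $f$ and $r$ be potentials for the same action, and let $S$ be a set of faces. There are a potential $g$ and a rooted forest $F\subseteq\Rcal$ with the following properties.
\begin{enumerate}[i)]
\item $g=f$ on the lifts of $S$, and $g(x)\in[r(x),f(x)]$ for every lifted face $x$.
\item The roots of $F$ are the faces in $S$. Its other faces are exactly the faces outside $S$ on which $g\ne r$. Every vertex of $G_0$ in $F$ has a child.
\item On a lifted root path $x_0v_1x_1\dots v_mx_m$ of $F$, each $g(x_i)$ with $i\ge1$ is the neighbour of $g(x_{i-1})$ towards $r(x_i)$.
\item This path and the values of $g$ on it can be computed in polynomial time from the action, $r$, $x_0$, $f(x_0)$, the projection of $x_m$, and the number $d(g(x_m),r(x_m))$.
\end{enumerate}
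\end{lemma}

\begin{proof}
Among the potentials satisfying i), choose $g$ minimising the sum of $d(g(x),r(x))$ over one lift of each face. A \emph{state} is a pair $(x,a)$ of a lifted face and a vertex of $T$. For a two-edge walk $yvx$ between faces in the lift of $\Rcal$, write $(y,a)\to(x,b)$ if $d(a,r(x))\ge2$ and $b$ is the neighbour of $a$ towards $r(x)$. Call the step $yvx$ \emph{tight} if $(y,g(y))\to(x,g(x))$. This notion is $\Pi$-invariant.

\smallskip\noindent
\emph{Every face with $g\neq r$ is reached from $S$ by tight steps.}
Otherwise, for all lifts $x$ of all unreached faces with $g\ne r$, move $g(x)$ one edge towards $r(x)$. We check that the result is a potential, which contradicts the choice of $g$. Let $x$ and $y$ share a vertex, so that $d(r(x),r(y))\le1$.

Suppose that only $x$ moves. The new values are at distance $2$ only if the step from $y$ to $x$ is tight. Then $y$ is unreached too, so $g(y)=r(y)$. This contradicts $d(g(y),r(x))\ge2$.

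Suppose that both move. If $g(x)=g(y)$, they move in the same direction, since otherwise $d(r(x),r(y))\ge2$. If $g(x)\neq g(y)$, at least one of them moves along the edge between them, since otherwise $d(r(x),r(y))\ge3$. In both cases the new values are equal or adjacent.

\smallskip\noindent
\emph{The forest.}
All tight steps through one lifted vertex cross the same edge of $T$. They cross it in the same direction, since otherwise $r$ would take values at distance at least $3$ around that vertex. Orient the edges of $\Rcal$ along the tight steps and drop the other edges. Then the directed walks between faces are exactly the sequences of tight steps. Give the edges of $\Rcal$ fixed distinct powers of two as weights, so that lightest paths are unique. Let $F$ be the forest of lightest directed paths from $S$. It satisfies ii) and iii).

\smallskip\noindent
\emph{Recomputing a path.}
We claim that
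\begin{equation}\label{eq:slack}
\begin{gathered}
(y,a)\to(x,b)\ \text{ and }\ a\in[r(y),g(y)]\quad\text{imply}\\
b\in[r(x),g(x)]\ \text{ and }\ d(b,g(x))\ge d(a,g(y)).
\end{gathered}
\end{equation}
Indeed, $d(a,r(x))\ge 2$ and $d(r(x),r(y))\le1$, so $b$ is also the neighbour of $a$ towards $r(y)$. Thus $[r(x),g(y)]$ passes through $b$ and then $a$. Since $d(g(x),g(y))\le1$, both assertions follow.

Now explore, modulo $\Pi$, all states reachable from $(x_0,f(x_0))$. This requires no knowledge of $g$. By \eqref{eq:slack}, each reached state $(x,a)$ has $a\in[r(x),g(x)]$, so it is determined by $x$ and the number $d(a,r(x))$. This number never increases along a step. Hence polynomially many states are reached, and the data in iv) single out $(x_m,g(x_m))$ among them.

Along a walk of states, $d(a,g(x))$ never decreases by \eqref{eq:slack}. So it is zero throughout every walk from $(x_0,g(x_0))$ to $(x_m,g(x_m))$. These walks are therefore exactly the tight ones, and the lightest of them is the path in $F$.
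\end{proof}

For essential arcs we need a reference that the algorithm can find.

\begin{lemma}\label{lem:ref}
Let $\Lcal$ be a set of disjoint essential arcs. There are an action $\rho$ on the Cayley tree of the free group on $\Lcal$ and potentials $f$ and $r$ for it, such that $E_f(Q)=E(Q)$ for all $Q\in\Lcal$. For a suitable numbering of $\Lcal$, the following are guessable: $\rho$, $r$, the cyclic sequence of arc numbers at each hub, and, for any boundary face, a lift of it together with the value of $f$ there.
\end{lemma}

\begin{proof}
Fix $O(1)$ disjoint simple curves with ends on the boundary that cut $\Sigma$ into a polygon $P$. They can be computed from $\hG$ alone so that they avoid its vertices and cross its edges polynomially often. Fix a lift of $P$ and a corner of it as base point.

Give each arc of $\Lcal$ a positive side. This is possible on non-orientable surfaces too, since arcs are two-sided. For a point $z$ of the cover off the lifted arcs, let $f(z)$ be the word of signed crossings along a path from the base point to $z$. For $\pi\in\Pi$, let $\rho(\pi)$ be the value of $f$ at the image of the base point under $\pi$. Then $\rho$ is a homomorphism and $f$ is a potential with $E_f(Q)=E(Q)$.

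An isotopy of the arcs that fixes the boundary changes neither $\rho$ nor the values of $f$ on the boundary. Use one to minimise the number of crossings with the cutting curves. The arcs then form polynomially many disjoint chords of $P$. No chord has both ends on one side of $P$, since it would give a removable bigon or a trivial arc. So the chord diagram is determined by the number of chords between each two sides, and it is guessable.

Gluing the sides recovers the arcs, which we number and orient by a fixed rule. From the diagram we read off $\rho$ and the sequences at the hubs. Each boundary face has a lift touching the boundary of $\Sigma$ in the lift of $P$, and its value is that of one of polynomially many regions of the diagram.

Finding a potential for $\rho$ is an instance of Proposition~\ref{prop:cfp}. Its vertices are the chosen lifts of the faces, and it has an edge $(y,x)$ with word $\rho(\pi)$ whenever $y$ and $\pi x$ share a vertex. It is feasible because of $f$. Let $r$ be the output.
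\end{proof}

\section{Certificates with short descriptions}\label{sec:short}

Let $(\ell,X)$ be a certificate and $P$ a path of $\Rcal$. The \emph{record} of $P$ consists of $P$, the labels of the vertices of $G_0$ on it, and one bit for each such vertex in the interior of $P$. This bit is the parity of the number of edges of $X$ between the two corners that $P$ uses at the vertex. In this section we prove the following.

\begin{theorem}\label{thm:short}
If the instance is solvable, then there are a certificate and a spanning forest of $\Rcal$, rooted at the boundary faces, such that the record of every root path is guessable.
\end{theorem}

\paragraph{The solution we start from.}
Let $h=h(10c)$. Let $N_0$ be the set of elements of $\Rcal$ at distance at most $h$ from the boundary faces. It contains all ports, and with each vertex it contains all incident faces. Vertices of $G_0$ outside $N_0$ are \emph{remote}. Choose a tidy solution such that
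\begin{enumerate}[label=\textbf{M\arabic*}]
\item the number of mixed arcs is minimum, and
\item subject to this, the number of remote vertices on deep arcs is minimum.
\end{enumerate}

Defer each switch whose two arcs are consecutive in a mixed bundle, and give these arcs the provisional labels of their stubs. Give every other arc the proper label of its path. Vertices on arcs inherit these labels. Other vertices of $G_0$ get the label of their path, or $0$ if they are unused. With the trace as $X$, this is a certificate. Here \textbf{C3} holds because only trivial arcs end between two consecutive arcs of a bundle.

We shall replace the edge sets of arcs by sets that satisfy \eqref{eq:even} and differ from the old ones only at remote vertices. We then relabel each remote vertex by the set it lies on, or by $0$. All ports are untouched, so the result is again a certificate.

\subsection{Deep arcs and facial arcs}

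\begin{lemma}\label{lem:deep}
Let $Q$ be a deep arc with a remote vertex. If $Q$ is essential, then it is among the first $h$ or the last $h$ arcs of its bundle. If $Q$ is trivial, then fewer than $h$ other arcs enclose it.
\end{lemma}

\begin{proof}
Suppose not, and let $v$ be a remote vertex of $Q$. Let $\Delta$ be the strip of the bundle, or the disc cut off by the outermost arc enclosing $Q$. All arcs in $\Delta$ are deep. Let $\Gamma\subseteq G_0$ consist of these arcs without their stubs, all non-remote vertices in $\Delta$, and all edges in $\Delta$ between non-remote vertices.

The stubs in $\Delta$ index at most four intervals of bags in at most two vortices. For each interval take the subgraph of the vortex induced by its bags, and let $H$ be the union of these subgraphs. Let $Z$ consist of the terminals in $H$ and the first and last bag of each interval. Then $|Z|\le10c$. A common vertex of $\Gamma$ and $H$ has a stub in $\Delta$ or lies on an arc bounding $\Delta$. In both cases it is on the outer face of $\Gamma$.

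We claim that every vertex $u$ of $\Gamma\cup H$ incident with a solution edge $e$ outside $\Gamma\cup H$ lies in $Z$. First let $u\in\Delta$. If $u$ has a stub outside $\Delta$, then $u$ lies on an arc bounding $\Delta$, and it has no solution edge in the attachment of that stub. Also, all solution edges of $G_0$ at $u$ are in $\Gamma$. So $e$ lies in a vortex whose stub at $u$ is in $\Delta$. Then $u$ is in bags both inside and outside an interval, and hence in $Z$. Now let $u\notin\Delta$, so that $u$ is in a bag of an interval. It is also in a bag outside that interval: the bag of its stub if it is a port, and a bag containing $e$ otherwise. Again $u\in Z$.

Thus the solution meets $\Gamma\cup H$ in a linkage with ends in $Z$, and any equivalent linkage may replace it.

Consider a curve from $v$ to the outer face of $\Gamma$ that meets $\Gamma$ only in vertices. Extend it in that face and stop it when it first meets the boundary of $\Delta$. If it meets no boundary face, then it meets $h$ arcs in vertices. Otherwise stop it at the first boundary face. After its last contact with a remote vertex, or with an edge at a remote vertex, it runs from a face at distance at least $h$ from the boundary faces to a boundary face without crossing an edge. So again it meets $h$ vertices of $\Gamma$.

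By Proposition~\ref{prop:irr}(b) we can reroute inside $(\Gamma\cup H)-v$. The new solution is tidy and has the same number of mixed arcs. Every remote vertex of $\Gamma$ was on a deep arc, so this contradicts \textbf{M2}.
\end{proof}

\paragraph{Windows.}
Consider an end of a strip at a facial hub, and list the outgoing terminals whose used stubs lie on it. Two consecutive terminals from the same switch form an unordered \emph{block}. Every other terminal is a block by itself. The resulting sequence of blocks is the \emph{window} of this end. It is guessable, since it is determined by the first and last stub, the terminals using them, and a direction around the hub.

\begin{lemma}\label{lem:facial}
If both ends of a strip are at facial hubs, then the sequence of labels of its end-to-end arcs is guessable.
\end{lemma}

\begin{proof}
A facial arc joins the two terminals of a pair. So the end-to-end arcs correspond exactly to the pairs with one terminal in each window. By \textbf{F4}, no two of these pairs share a block in both windows. Hence the two windows determine their order.
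\end{proof}

\subsection{Pushing the trivial arcs}\label{sec:trivial}

Take all trivial facial arcs, and those trivial deep arcs that have a remote vertex. Let $T$ be the tree describing how they enclose one another. Its root $o$ is the region outside all of them, and it has one edge for each arc, named by that arc. Let $\Pi$ act trivially. Map each face to its region to obtain a potential $f$. Apply Lemma~\ref{lem:push} with $r\equiv o$ and with $S$ the set of faces in $N_0$. Let $g$ be the resulting potential, and replace each of these arcs $Q$ by $E_g(Q)$.

Nothing changes at non-remote vertices, so the new sets avoid the trivial arcs that we did not take. Each vertex on a new set is incident with a face where $g\ne o$. By Lemma~\ref{lem:push}~i), that face was enclosed by a trivial arc. So the new sets also avoid the essential arcs, and we still have a certificate. Moreover, $E_g(Q)$ contains an arc with the same stubs as $Q$. These arcs give a tidy solution with unchanged essential arcs, which we call the \emph{pushed solution}.

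Let $W$ consist of the faces in $N_0$ and the faces where $g\ne o$. Then
\begin{equation}\label{eq:W}
\text{all ports and all vertices on the new sets or on trivial arcs have distance $1$ from $W$.}
\end{equation}
Here and below, trivial arcs are those of the pushed solution. Let $N_1$ be the set of elements at distance at most $3$ from $W$. With each vertex it contains all incident faces.

\begin{lemma}\label{lem:N1}
There is a forest spanning $N_1$, rooted at the boundary faces, in which every root path has a guessable record and has at most $h+3$ vertices on essential arcs.
\end{lemma}

\begin{proof}
Start with a breadth-first forest on $N_0$. Add the forest $F$ of Lemma~\ref{lem:push}, which meets $N_0$ only in its roots. The union contains $W$. Extend it to $N_1$ by breadth-first search. A root path now consists of a root path of $F$ between faces and at most $h+3$ further vertices, whose data we guess directly.

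Let the part in $F$ start at $x_0$. It crosses the sets $E_g(Q)$ for consecutive edges $Q$ of $[f(x_0),o]$. So it avoids the essential arcs, and all its bits are $1$. Since $r$ is constant, the computation in Lemma~\ref{lem:push}~iv) takes place on $[f(x_0),o]$, of which it needs only the length. Thus the path is guessable. Its labels are guessable by Lemma~\ref{lem:facial} if the arcs are facial. If they are deep, there are at most $h$ of them by Lemma~\ref{lem:deep}.
\end{proof}

\subsection{Mixed arcs}

Two partners on the same facial hub may be joined by a trivial arc, or each may send an arc to a vortex. There can be exponentially many such choices. Away from $N_1$, however, they are determined by \textbf{M1}.

\begin{lemma}\label{lem:mixed}
Let $Q_1,\dots,Q_m$ be consecutive arcs of a mixed bundle. Suppose that $\Rcal-N_1$ contains a path from $Q_1$ to $Q_m$ inside their strip. Then their sequence of labels is guessable.
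\end{lemma}

\begin{proof}
Consider the window at the facial end of the strip. Each of its terminals belongs to some $Q_i$ or to a trivial arc in the strip. As long as possible, \emph{peel} a pair that has both terminals in the window, provided that all terminals in the blocks strictly between them have been peeled. Peeling a pair never obstructs another, so the outcome depends only on the window.

We claim that the peeled pairs are exactly those joined by trivial arcs. This proves the lemma. Indeed, the unpeeled terminals are then those of $Q_1,\dots,Q_m$. A block with two of them is a deferred switch, and its arcs carry the labels of its stubs in their known order. Any other $Q_i$ with $1<i<m$ carries the proper label of its terminal. The labels of $Q_1$ and $Q_m$ can be guessed.

Pairs joined by trivial arcs are peeled, by induction on the number of arcs they enclose. For the converse, let $(s,t)$ be the first peeled pair that is not joined by a trivial arc. Its terminals lie in different blocks, and all terminals between these blocks belong to trivial arcs. So the arcs $Q_i$ from the two blocks are consecutive. Each block has one or two of them, and a block with two is a switch. Let $\Delta$ be the strip of these two to four arcs. Call its facial end \emph{upper} and its deep end \emph{lower}. The path in $\Rcal-N_1$ has a subpath $\gamma$ in $\Delta$ joining the two sides of $\Delta$.

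Let $\Gamma$ consist of these arcs with their stubs, all vertices in $\Delta$ at distance at least $2$ from $W$, and all edges of $G_0$ in $\Delta$ between the vertices listed. Regard the ends of the arcs as vertices of degree one, and widen $\Delta$ by an empty margin along each side. We prescribe a set $M$ of at most three non-crossing pairs:
\begin{itemize}
\item the two neighbouring upper ends that belong to different blocks are paired;
\item if a block has a second upper end, it is paired with the lower end of that arc from the block which does not belong to $(s,t)$.
\end{itemize}

We verify the condition of Proposition~\ref{prop:disc} for a curve $\delta$. If the ends of $\delta$ cut off only upper ends, or only lower ends, then $\delta$ crosses the arc of each of them, which suffices. Otherwise $\delta$ runs from the upper end of $\Delta$ to the lower one. If it enters a margin, we can split it there into two curves of the first kind.

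If it does not, then it meets $\gamma$ in a vertex or face at distance at least $4$ from $W$. Follow $\delta$ from there until it first meets a boundary face, or a vertex or edge of $G_0$ outside $\Gamma$. It has then reached a face at distance at most $1$ from $W$ without crossing an edge. So it has met at least $3\ge|M|$ vertices of $\Gamma$.

Hence $\Gamma$ has a linkage for $M$. In the pushed solution, delete the whole $s$--$t$ path and the end-to-end arcs of $\Delta$. Insert this linkage, and set the switches so that $s$ and $t$ use the two paired upper ends. By \eqref{eq:W} the linkage avoids the rest of the solution. The other terminals of the two blocks reach the same stubs of the vortex as before. We obtain a tidy solution with two fewer mixed arcs, contrary to \textbf{M1}.
\end{proof}

\subsection{Pushing the essential arcs}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
We start from the certificate and the forest of Section~\ref{sec:trivial}, and treat each component $K$ of $\Rcal-N_1$ separately. All vertices incident with a face in $K$ belong to $K$. Let $\Lcal_K$ be the set of essential arcs with a vertex in $K$. By \eqref{eq:W}, they account for all edges of the certificate at vertices of $K$. Let $\rho$, $f$, and $r$ be given by Lemma~\ref{lem:ref} for $\Lcal_K$.

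\smallskip\noindent
\emph{The labels of $\Lcal_K$.}
Consider a bundle and its strip. As $K$ contains no boundary face, it avoids the ends of the strip. So each component of the part of $K$ in the strip either is all of $K$ or meets the first or last arc. Hence the arcs of $\Lcal_K$ in the bundle are covered by at most two runs of consecutive arcs of $\Lcal_K$, each crossed inside its strip by a path of $K$.

The labels of a run are guessable by Lemma~\ref{lem:facial} if the bundle is facial, and by Lemma~\ref{lem:mixed} if it is mixed. A deep bundle has at most $2h$ arcs in $\Lcal_K$ by Lemma~\ref{lem:deep}. There are $O(1)$ runs, and each is an interval in the cyclic sequence of $\Lcal_K$ at a hub. So the map from the numbers of the arcs in $\Lcal_K$ to their labels is guessable.

\smallskip\noindent
\emph{The new certificate.}
Apply Lemma~\ref{lem:push} to $f$ and $r$, with $S$ the set of all faces outside $K$. Let $g$ and $F_K$ be the result, and replace each $Q\in\Lcal_K$ by $E_g(Q)$. This changes only edges with both ends in $K$. So the changes for different components are independent. They preserve the certificate and all records inside $N_1$.

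\smallskip\noindent
\emph{The forest in $K$.}
The non-trivial trees of $F_K$ have their roots in $N_1$ and all other elements in $K$. Add them to our forest. Call a face of $K$ \emph{quiet} if $g=r$ on it, and a vertex of $K$ quiet if all its faces are. All faces that are not quiet are now in the forest. Attach each missing vertex of $K$ that is not quiet to an incident face that is not quiet.

Finally, fix a breadth-first forest $F^*$ of $\Rcal$ from the boundary faces, chosen independently of the solution. Give each quiet element its parent in $F^*$. The parent of an element that is not quiet is never quiet, so we obtain a forest.

\smallskip\noindent
\emph{The records.}
A root path ending in $K$ consists of a root path in $N_1$ to a face $y$, a root path of $F_K$ from $y$ to a face, at most one further vertex, and a subpath of $F^*$ of quiet elements. The first part is guessable by Lemma~\ref{lem:N1}.

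Lift the first part, starting from the lift of its boundary face given by Lemma~\ref{lem:ref}. The value of $f$ at the start is guessable, and it changes by one letter at most $h+3$ times along the way. So the value of $f$ at the lift of $y$ is guessable. By Lemma~\ref{lem:push}~iv), the second part and the values of $g$ on it are guessable too. These values name the arcs that it crosses, whose labels we know, and all its bits are $1$.

The last part is determined by its two ends. Around its vertices $g$ equals $r$, so its labels and bits can be read from $r$. Only boundedly many vertices remain, and we guess their data directly.
\end{proof}

\section{The Disjoint Paths Algorithm}\label{sec:algo}

We need two known ideas, which we prove in the form used here. The first is the tree-decomposition of Eppstein \cite{Eppstein}, as refined by Dujmovi\'c, Morin, and Wood \cite{DMW}.

\begin{lemma}\label{lem:td}
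A graph of bounded Euler genus with a spanning forest of boundedly many rooted trees has a tree-decomposition in which each bag is a union of boundedly many root paths.
\end{lemma}

\begin{proof}
Join one root to all the others. This gives a spanning tree and keeps the genus bounded. Triangulate a cellular embedding by adding edges. Cutting along the tree and boundedly many further edges gives a triangulated disc, whose inner dual is a tree. Assign to each triangle the root paths of its vertices and of the ends of these further edges.

A vertex that is not in all bags is in the bags of exactly those triangles that meet it or one of its descendants. These vertices occupy an interval of the boundary of the disc, so the triangles form a subtree.
\end{proof}

The second is dynamic programming over candidate bags \cite{BT}. A \emph{constraint system} on a graph $\Bcal$ has a variable with an explicitly listed domain for each vertex, and a binary constraint for each edge.

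\begin{lemma}\label{lem:dp}
There is a polynomial-time algorithm that takes a constraint system on $\Bcal$ and a list $\mathcal F$ of partial assignments, and accepts only if the system is satisfiable. It accepts whenever there are a satisfying assignment $\sigma$ and a tree-decomposition of $\Bcal$ such that the restriction of $\sigma$ to each bag is in $\mathcal F$.
\end{lemma}

\begin{proof}
Discard the members of $\mathcal F$ that violate a constraint. Let $\varphi\in\mathcal F$ have domain $D$, and let $C$ be a component of $\Bcal-D$. Call $(\varphi,C)$ \emph{good} if there is $\varphi'\in\mathcal F$ such that
\begin{itemize}
\item its domain $D'$ contains $N(C)$ and meets $C$,
\item it agrees with $\varphi$ on $N(C)$, and
\item $(\varphi',C')$ is good for each component $C'\subseteq C$ of $\Bcal-D'$.
\end{itemize}
The good pairs can be computed in order of increasing $|C|$. By induction, if $(\varphi,C)$ is good, then the restriction of $\varphi$ to $N(C)$ extends to $C$ without violating a constraint. We accept if some $\varphi$ is good with all its components, in which case the system is satisfiable.

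Now let $\sigma$ and the decomposition be given. Let $D$ be a bag and $C$ a component of $\Bcal-D$. The bags meeting $C$ form a subtree, and the one closest to $D$ contains $N(C)$. By induction on $|C|$, the pair $(\sigma|_D,C)$ is good. So we accept.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:framed}]
We express certificates by a constraint system on an embedded graph $\Bcal$. Its vertices are the vertices, edges, faces, and corners of $\hG$. Each corner is adjacent to its vertex and its face. Each edge is adjacent to its ends and to the at most four corners next to it. This graph embeds in the same surface as $\hG$.

A vertex of $G_0$ holds its label, and each corner at it holds a bit. An edge is in $X$ when the two corners next to it at an end in $G_0$ hold different bits. For edges of $G_0$ we require that both ends agree on this, and that they have equal labels if the edge is in $X$. This captures \textbf{C1}.

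To handle \textbf{C4}, we try all polynomially many balanced ways to prescribe, for each hub, its number of used stubs with provisional labels. The conditions at a hub can then be checked by a nondeterministic automaton with polynomially many states that reads the stubs once around the hub. It keeps a counter. At a facial hub it remembers the previous stub. At a deep hub it remembers the labels and degree parities of the current bag and the first half of an unfinished couple. Its states are held by the corners at the hub, and one corner holds both the initial and the final state.

The variable of each edge of $\hG$ holds a copy of the values of its at most six neighbours in $\Bcal$, and its domain enforces the conditions above. Faces and hubs hold dummy values. All constraints are now binary, and all domains have polynomial size. One of these systems is satisfiable if and only if there is a certificate.

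Suppose that the instance is solvable, and take the certificate and forest of Theorem~\ref{thm:short}. Encode the certificate as an assignment $\sigma$ in which the corner from each vertex of $G_0$ to its parent holds bit $0$. Extend the forest to a spanning forest of $\Bcal$ rooted at the hubs. To do so, attach each boundary face to one of its corners at a hub, each corner not yet in the forest to its vertex, and each edge to one of its ends.

The restriction of $\sigma$ to a root path is determined by one record and boundedly many further values, so it is guessable. By Lemma~\ref{lem:td}, $\Bcal$ has a tree-decomposition such that the restriction of $\sigma$ to each bag is guessable.

The algorithm lists in $\mathcal F$ the partial assignments produced by all guesses, and runs Lemma~\ref{lem:dp} on each system. If the instance is solvable, some run accepts. If some run accepts, then there is a certificate, and Lemma~\ref{lem:sound} gives a solution.
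\end{proof}

\section{Hardness beyond bounded \texorpdfstring{$\dep$}{depth 2}}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. Membership in \NP{} is clear.

\subsection{A selection problem on two pages}

An instance of \textsc{Two-Page Selection} has \emph{groups} $1,\dots,m$, each with a set of \emph{options} $O_i\subseteq\{\nwarrow,\nearrow,\swarrow,\searrow\}$. It also has a set of \emph{upper conflicts} and a set of \emph{lower conflicts}, which are pairs $(i,j)$ with $i<j$. Neither set contains two pairs with $i<i'<j<j'$. The task is to select one option for each group. An upper conflict $(i,j)$ forbids selecting both $\nearrow$ for $i$ and $\nwarrow$ for $j$. A lower conflict forbids selecting both $\searrow$ for $i$ and $\swarrow$ for $j$.

\begin{lemma}\label{lem:twopage}
\textsc{Two-Page Selection} is \NP-hard.
\end{lemma}

\begin{proof}
We reduce from planar monotone rectilinear \textsc{3-Sat} \cite{dBK}. Here the variables lie on a line, clauses of positive literals are drawn above it, clauses of negative literals are drawn below it, and there are no crossings. Replace each variable by the following groups from left to right: one for each positive occurrence, a \emph{variable group}, and one for each negative occurrence. The occurrences keep their order from the drawing.

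The variable group has the options $\swarrow$, meaning false, and $\nearrow$, meaning true. A positive occurrence has the option $\searrow$ and a lower conflict with its variable group. A negative occurrence has the option $\nwarrow$ and an upper conflict with its variable group. Thus an occurrence can select this \emph{literal option} exactly when its literal is true.

Consecutive occurrences in a positive clause form an upper conflict and receive the two options it mentions. Negative clauses are treated likewise with lower conflicts. No two conflicts on the same side cross.

A clause with $q$ occurrences has $q-1$ conflicts, and each permits only one of its two options. So some occurrence must select its literal option. Any one suffices, since the others can then point towards it. Hence a selection exists if and only if the formula is satisfiable.
\end{proof}

\subsection{Constructing the instance}

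Each group $i$ has two pairs $(s_i,t_i)$ and $(s_i',t_i')$. The graph has an upper and a lower half.

For the upper half, place \emph{sockets} $a_1,b_1,c_1,d_1,\dots,a_m,b_m,c_m,d_m$ on a horizontal line. Above them, join $s_i$ to $b_i$ and $s_i'$ to $c_i$. Above these terminals, place a vertex $z_i$ adjacent to both. Join $z_i$ also to $a_i$ if ${\nwarrow}\in O_i$, and to $d_i$ if ${\nearrow}\in O_i$.

An upper conflict $(i,j)$ defines the interval of sockets from $d_i$ to $a_j$. Any two such intervals are nested or disjoint. We process them from the inside out, keeping a row of \emph{current} vertices, which at first are the sockets. For $(i,j)$, match the current vertices belonging to its interval, in order, into the top row of a new $(4m\times4m)$-grid drawn below them. Attach $2(j-i)-1$ new vertices, the \emph{outlets}, to distinct vertices of its bottom row. The outlets replace the matched vertices in the current row.

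The lower half is the mirror image, built from $\swarrow$, $\searrow$, and the lower conflicts. We write $\bar z_i$ for its copy of $z_i$. The one difference is that $t_i'$ takes the place of $s_i$ and $t_i$ that of $s_i'$, so the two pairs of a group appear in opposite orders. Finally, match the current rows of the two halves, in order, into the top and bottom row of a central $(4m\times4m)$-grid. Call the resulting plane graph $G$ and its set of terminals $R$.

\begin{lemma}\label{lem:inX}
$(G,R)$ belongs to $\mathcal X$.
\end{lemma}

\begin{proof}
Let $G'$ be $G$ without all $z_i$ and $\bar z_i$. The vertices $a_i,s_i,s_i',d_i$ and their lower counterparts lie on the outer face of $G'$, and each such quadruple is consecutive among them. By thickening the drawing and laying a fine grid over it, we find a model of $G'$ in a grid in which the branch sets of these vertices reach the first column in this order.

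Add a new column in front. The quadruples occupy disjoint ranges of rows, so the vertices $z_i$ and $\bar z_i$ can be modelled by disjoint subpaths of the new column. The branch set of every terminal meets the second column. Enlarging the grid to a square completes the proof.
\end{proof}

\subsection{Correctness of the reduction}

\begin{lemma}\label{lem:equiv}
The instance on $G$ is solvable if and only if there is a valid selection.
\end{lemma}

\begin{proof}
Suppose a selection is given. By default, the paths of group $i$ start with $s_ib_i$ and $s_i'c_i$. If $i$ selects $\nearrow$, the first starts with $s_iz_id_i$ instead. If $i$ selects $\nwarrow$, the second starts with $s_i'z_ia_i$ instead. We do the same in the lower half. Each group thus exchanges its two paths in exactly one half, so the paths arrive at the sockets of both halves in the same order.

In the interval of a conflict $(i,j)$, at most $2(j-i-1)+1$ sockets are used, which is the number of its outlets. In a square grid, any two equally large subsets of the top and bottom rows are joined by a linkage, by Menger's theorem, and this linkage preserves their order. So the paths can be continued through all grids and joined in the central one.

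Conversely, suppose a solution is given. In $G-z_i-\bar z_i$, the terminals $s_i,s_i',t_i,t_i'$ lie on the outer face in this cyclic order. So one of the two paths of group $i$ uses $z_i$ or $\bar z_i$. If it uses $z_i$, follow it from its upper terminal. The vertex after $z_i$ is $a_i$ or $d_i$, and we select $\nwarrow$ or $\nearrow$ accordingly. Otherwise we follow it from its lower terminal through $\bar z_i$ and select $\swarrow$ or $\searrow$ in the same way. The selected option is in $O_i$.

Suppose that an upper conflict $(i,j)$ is violated; lower conflicts are symmetric. Let $U$ consist of the sockets of its interval, the vertices $s_l,s_l',z_l$ for $i<l<j$, the grid of $(i,j)$, and the grids and outlets of the intervals nested inside. The edges leaving $U$ are $d_iz_i$, $a_jz_j$, and those to the outlets of $(i,j)$.

Orient all paths away from their upper terminals. Then $2(j-i-1)$ paths start in $U$. A path of group $i$ enters $U$ along $z_id_i$, and a path of group $j$ enters along $z_ja_j$. All these $2(j-i)$ paths end outside $U$, so each must leave through an outlet. There are only $2(j-i)-1$ outlets, a contradiction.
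\end{proof}

Lemmas~\ref{lem:twopage}, \ref{lem:inX}, and~\ref{lem:equiv} prove Theorem~\ref{thm:hard}, and with it Theorem~\ref{thm:main}.

\section{Conclusion}

We have determined the complexity of \DP{} on every red-minor-closed class of annotated graphs. Together with \cite{BCW}, this shows that two basic routing problems become hard at different levels of the depth hierarchy of \cite{TW}: \DP{} at $\dep$, and \textsc{Terminal Cyclability} at bidimensionality.

The exponent of our algorithm depends on $\dep$, and we have not tried to estimate it. We do not know whether \DP{} is fixed-parameter tractable when parameterized by $\dep$ alone.

For \textsc{Spanning Disjoint Paths} with $k$ in the input, we have proved only the hardness half of the corresponding dichotomy. Is that problem solvable in polynomial time when the terminals and the vertices to be visited together have bounded $\dep$? Our certificates may contain additional cycles. These do no harm when only the pairs have to be linked, but they could cover vertices that no path visits.

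\end{document}
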